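\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Critical dimensions for collapsed translators]{Critical dimensions for the rigidity\\ of collapsed translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which the grim reaper cylinder is the only translator $\Sigma^n\subseteq\R^{n+1}$ that lies in a slab of width $\pi$ and has no lower wings. Among properly immersed translators this holds if and only if $n\leq3$, with no assumption on entropy or topology. Among complete graphs it holds if and only if $n\leq6$. The counterexamples are two grim reaper cylinders joined by a neck, and a graph over the exterior of a catenoid in $\R^7$.
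\end{abstract}

\maketitle

\section{Introduction}

Translating solitons are the basic models for Type II singularities of the mean curvature flow, see \cite{HS}. The simplest one is the grim reaper curve. It lies in a strip of width $\pi$, and it is the prototype of the \emph{collapsed} translators, those confined to a slab. Collapsed translators in $\R^3$ have been studied intensively (e.g. \cite{SX}, \cite{HIMW}, \cite{HMW1}, \cite{GMM1}, \cite{GMM2}). In higher dimensions much less is known outside the convex case.

Throughout, $n\geq2$, and points of $\R^{n+1}$ are written $(x,y,z)\in\R\times\R^{n-1}\times\R$. A \emph{translator} is a smooth, connected, properly immersed hypersurface $\Sigma^n$ without boundary which satisfies
\[
\mathbf{H}=e_z^{\perp},
\]
so that $\Sigma+te_z$ is a mean curvature flow. By a \emph{graph} we mean a graph $z=u(x,y)$. The critical slab and the grim reaper cylinder are
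\[
\Sl=\{|x|<\pi/2\},\qquad \G=\{z=-\log\cos x\}\subseteq\Sl .
\]
For surfaces there are two basic characterizations of $\G$ by its width.

\begin{proposition}\label{Prop_Known}
A translator $\Sigma^2\subseteq\Sl\subseteq\R^3$ is a vertical translate of $\G$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Sigma$ has finite entropy and is bounded from below (Impera, M{\o}ller and Rimoldi \cite{IMR});
\item[(b)] $\Sigma$ is a graph (\cite{SX}, \cite{HIMW}, \cite{BLT1}).
\end{itemize}
\end{proposition}

Part (a) is a counterpart of the Hoffman--Meeks halfspace theorem \cite{HM}, and part (b) is a counterpart of Bernstein's theorem. Both classical results fail above a critical dimension. In this paper we find the critical dimensions for translators.

We say that $\Sigma$ has \emph{no lower wings} if $z$ is bounded from below on $\Sigma\cap\{|y|\leq R\}$ for every $R$. For translators in a slab, this means that $\Sigma+te_z$ leaves every compact set as $t\to+\infty$. It is much weaker than being bounded from below.

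\begin{theorem}\label{Thm_A}
Let $n\leq3$. Every translator $\Sigma^n\subseteq\Sl$ with no lower wings is a vertical translate of $\G$.
\end{theorem}

\begin{theorem}\label{Thm_B}
For every $n\geq4$ there is an embedded translator $\Sigma^n\subseteq\Sl$ of finite entropy, diffeomorphic to $\mathbb{S}^{n-1}\times\R$, which lies between two vertical translates of $\G$. In particular it is bounded from below.
\end{theorem}

For graphs, rigidity survives for three more dimensions.

\begin{theorem}\label{Thm_C}
\leavevmode
\begin{itemize}
\item[(a)] Let $n\leq6$. Every graphical translator $\Sigma^n\subseteq\Sl$ with no lower wings is a vertical translate of $\G$.
\item[(b)] For every $n\geq7$ there is a non-convex graphical translator $\Sigma^n\subseteq\Sl$ with no lower wings. For $n=7$ it is a graph over the region between the two ends of the catenoid in $\R^7$ which is asymptotic to $\{x=\pm\pi/2\}$.
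\end{itemize}
\end{theorem}

The absence of lower wings can be tested on a single bounded set (Lemma \ref{Lem_Sublinear}). This gives the following local form of the rigidity statements.

\begin{corollary}
Let $\Sigma^n\subseteq\Sl$ be a translator whose projection to $\{x=0\}$ omits a closed ball of radius $2n$. If $n\leq3$, or if $n\leq6$ and $\Sigma$ is a graph, then $\Sigma$ is a vertical translate of $\G$.
\end{corollary}

\begin{remark}
For $n=2$, Theorem \ref{Thm_A} removes the entropy hypothesis from Proposition \ref{Prop_Known}(a). It also contains the width $\pi$ case of \cite[Theorem F]{GMM2}, where the surface is assumed to be embedded, of finite genus and of entropy two. Non-existence results below width $\pi$ can be found in \cite{IMR} and \cite{HMW1}.

In higher dimensions, Bourni, Langford and Tinaglia \cite{BLT1} showed that there is no strictly convex translator in $\Sl$. Recently M{\o}ller, Savas-Halilaj and Smoczyk \cite{MSS} obtained, in any codimension and under a condition on principal angles, non-existence of lower bounded translators below width $\pi$, together with a rigidity statement at width $\pi$. By Theorem \ref{Thm_B}, for $n\geq4$ such a statement requires more than a lower bound, finite entropy and embeddedness.
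\end{remark}

Let us explain where the two thresholds come from. The linearized equation for vertical perturbations of $\G$ is $Lf=0$, where $L=\Delta-e_z\cdot\nabla$ is the operator with reversed drift used in \cite{IMR}. At large scales it behaves like the Laplacian of $\R^{n-1}$, so it is parabolic exactly for $n\leq3$. Without area bounds we cannot use parabolicity on $\Sigma$ itself, and we build a nonlinear barrier instead. For $n\geq4$ there are decaying supersolutions, and a small neck between two copies of $\G$ only displaces them by a bounded amount.

The second threshold is not caused by singular minimal cones. A graph can become vertical only along $N\times\R$, where $N^{n-1}$ is minimal and the top $\mu$ of the spectrum of $\Delta+|A|^2$ on $N$ is at most $1/4$. We combine Schoen's inequality \cite[Lemma 1]{SS} with a flux identity, which expresses that the normal of $N$ turns by an angle $\pi$ across a slab of width $\pi$. For non-flat $N$ this suggests the bound $\mu>1/(n-2)$, which we prove in the borderline case $n=6$. For $n=7$ we solve a Jenkins--Serrin problem by means of an explicit vector field, in the spirit of the flux conditions of \cite{JS} and \cite{Gi}. Ancient, non-translating flows sweeping out the exterior of a catenoid were constructed in \cite{MP} and \cite{BLM}.

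We do not know whether the graph in Theorem \ref{Thm_C}(b) can be chosen bounded from below, or whether lower wings can be allowed in Theorem \ref{Thm_C}(a).

\medskip

Theorems \ref{Thm_A} and \ref{Thm_B} are proved in Sections \ref{Sec_Rig} and \ref{Sec_Neck}, and the two parts of Theorem \ref{Thm_C} in Sections \ref{Sec_Graphs} and \ref{Sec_Cat}. The vector field is constructed in Appendix \ref{App}.

\section{Examples}

The following known translators illustrate the hypotheses.
\begin{enumerate}
\item Vertical hyperplanes and, for $n\geq4$, the product of a small $(n-1)$-dimensional catenoid with the $z$-axis. These lie in $\Sl$ and have lower wings.
\item The tilted grim reaper cylinders and the $\Delta$-wings \cite{BLT1}, \cite{HIMW}. These are graphs with no lower wings, and they have any prescribed width greater than $\pi$.
\item The capped annuloids \cite{HMW1}, \cite{HMW2}. These are lower bounded annuli in slabs of $\R^3$ of width greater than $\pi$. Theorem \ref{Thm_B} gives their analogues at the critical width.
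\end{enumerate}
Replacing $\Sigma$ by $\Sigma\times\R$ adds one $y$-variable and preserves all our hypotheses. It is therefore enough to prove Theorem \ref{Thm_A} for $n=3$, Theorem \ref{Thm_C}(a) for $n=6$, and Theorem \ref{Thm_C}(b) for $n=7$.

\section{Some preliminary material}

\subsection{Translating graphs}
The graph of $U$ translates with speed $\lambda$ if and only if $\Q[U]=\lambda-1$, where
\[
\Q[U]=\Delta U-\frac{D^2U(DU,DU)}{1+|DU|^2}-1 .
\]
If $z-U$ has a local minimum on a hypersurface translating with speed $\lambda$, then $\Q[U]\leq\lambda-1$ at that point.

For $\lambda=1$ the equation reads $\dv(Du/W)=1/W$, with $W=\sqrt{1+|Du|^2}$. We orient graphs by $\nu=(Du,-1)/W$ and write $H=1/W$. Since $H$ is a positive Jacobi field, graphs are stable:
\begin{equation}\label{Eq_Stab}
\int_\Sigma|A|^2\phi^2e^z\leq\int_\Sigma|\nabla\phi|^2e^z,\qquad\phi\in C_c^\infty(\Sigma).
\end{equation}
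The divergence theorem for $\nu$ on the epigraph shows that the area of a graph in a ball $B_r$ which misses its boundary is at most $|\partial B_r|+|B_r|$. In a slab, covering by unit balls then bounds the area ratios at all scales, which is equivalent to finite entropy.

\subsection{Graphs near the grim reaper cylinder}
Let $\sigma$ be arclength on the grim reaper curve, and put
\[
s=\sin x=\tanh\sigma,\qquad c=\cos x=1/\cosh\sigma,\qquad\zeta=-\log\cos x=\log\cosh\sigma .
\]
For $f=f(\sigma,y)$, with derivatives taken in these variables, one has
\begin{align*}
\E(f):=\mathcal{N}\,\Q[\zeta+f]={}&(1+|f_y|^2)(1+f_{\sigma\sigma}+sf_\sigma)-2(s+f_\sigma)f_y\cdot f_{\sigma y}\\
&+\mathcal{N}\Delta_yf-c^2D_y^2f(f_y,f_y)-\mathcal{N},
\end{align*}
where $\mathcal{N}=c^2W^2=1+2sf_\sigma+f_\sigma^2+c^2|f_y|^2$. Hence, as long as $|Df|\leq1$,
\begin{equation}\label{Eq_E}
\E(f)=Lf+s^2|f_y|^2-f_\sigma^2+sf_\sigma|f_y|^2+O(|Df||D^2f|),\qquad L=\partial_\sigma^2-s\,\partial_\sigma+\Delta_y,
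\end{equation}
uniformly in $(\sigma,y)$.

\subsection{Expanding holes}
We use rotated grim reaper curves as barriers, much as rotated ovals are used in \cite{BLT2}. For $k>0$ let $h_k(x)=-k^{-1}\log\cos kx$ and
\[
K(\rho,z_0)=\{|(y,z-z_0)|\leq\rho+h_k(x)\}.
\]

\begin{lemma}\label{Lem_Ring}
Let $\Sigma$ be a properly immersed solution of $\mathbf{H}=e_z^\perp$, possibly with boundary, in $\{|x|\leq b\}$, where $b<\pi/(2k)$. Suppose that $\rho(t)>0$ and $z_0(t)$ satisfy
\[
\dot\rho+|\dot z_0+1|<k-\frac{n-1}{\rho}.
\]
If $K(\rho(t),z_0(t))$ misses $\Sigma$ initially and never meets $\partial\Sigma$, then it never meets $\Sigma$.
\end{lemma}

\begin{proof}
On the flow $\Sigma+te_z$ consider $F=|(y,z-z_0-t)|-h_k(x)-\rho$. At a first zero of $F$ we have $(\partial_t-\Delta)F\leq0$, and the tangent space is $DF^\perp$. Since $h_k''=k(1+h_k'^2)$, the trace of $D^2F$ on this space is at most $(n-1)/\rho-k$. Therefore
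\[
(\partial_t-\Delta)F\geq-|\dot z_0+1|-\dot\rho+k-\frac{n-1}{\rho}>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{Lem_Sublinear}
For a translator $\Sigma\subseteq\Sl$ the following are equivalent:
\begin{itemize}
\item[(a)] the projection of $\Sigma$ to $\{x=0\}$ omits a closed ball of radius $2n$;
\item[(b)] $\Sigma$ has no lower wings;
\item[(c)] for every $\ep>0$, the function $z+\ep|y|$ is bounded from below on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a), with the ball centered at the origin. Take $k=1/2$, so that $h_k<1$ on $\Sl$. Lemma \ref{Lem_Ring} applies with $z_0=-t$ and $\rho=2n-1+\delta t$, for $\delta>0$ small. This gives (b).

Assume (b), and let $0<k'<k<1$. Choose $\rho_0$ with $k-(n-1)/\rho_0>k'$, and then $z_1$ such that $K(\rho_0,z_1)$ misses $\Sigma$. Lemma \ref{Lem_Ring} applies with $z_0=z_1-t$ and $\rho=\rho_0+k't$. So $\Sigma$ misses the cone $\{k'(z-z_1)\leq-\sqrt{1-k'^2}\,|y|\}$. As $k'$ can be taken close to $1$, this gives (c). Clearly (c) implies (a).
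\end{proof}

\section{Rigidity in low dimensions}\label{Sec_Rig}

In this section $n=3$, so $y\in\R^2$. Set $\varrho=(|y|^4+25\sigma^2)^{1/4}$. We need a subsolution which is almost constant on a large compact set and still decreases linearly at infinity.

\begin{lemma}\label{Lem_Barrier}
There is $\varrho_0$ such that, for all small $\ep>0$, there are a smooth function $f_\ep$ on $\{\varrho\geq\varrho_0\}$ and a constant $c_\ep>0$ with
\[
\Q[\zeta+f_\ep]\geq\frac{c_\ep}{1+|\sigma|},\qquad f_\ep\leq1-c_\ep(\varrho-\varrho_0).
\]
Moreover $f_\ep\to0$ locally uniformly as $\ep\to0$.
\end{lemma}

\begin{proof}
Let $\gamma=1/32$, and let $p=p(\varrho)$ solve
\[
p'=-\frac{p}{\varrho(1+\gamma\varrho p)}-\frac{p}{\varrho^2},\qquad p(\varrho_0)=\ep .
\]
Then $0<p\leq\ep$ and $\varrho|p'|+\varrho^2|p''|\leq Cp$, with $C$ independent of $\ep$ and of $\varrho_0\geq1$. The function $P=\varrho p$ satisfies
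\[
(\log P)'=\frac{\gamma P}{\varrho(1+\gamma P)}-\frac1{\varrho^2}.
\]
So $P$ has a positive lower bound, and hence grows at least like a positive power of $\varrho$. It follows that $(\log p)'$ is integrable, and $\inf p>0$. We also have $P'/\varrho\leq\gamma p^2-p/\varrho^2$. Define
\[
f=f_\ep=-\int_{\varrho_0}^{\varrho}p+\frac18p^2s^2 .
\]
Only the differential inequality remains to be checked.

Put $\omega=|D_y\varrho|^2=(|y|/\varrho)^6$, and note that $|\varrho_\sigma|+|D^2\varrho|\leq C/\varrho$. Using $\varrho^4\geq10|y|^2|\sigma|$ and $\sigma s\geq|\sigma|-1$, we get
\[
4L\log\varrho\leq\frac{400|y|^2\sigma^2}{\varrho^8}+\frac{50(1-\sigma s)}{\varrho^4}\leq\frac{100-10|\sigma|}{\varrho^4}.
\]
The first term of $f$ contributes $-PL\log\varrho-P'|D\varrho|^2/\varrho$ to $Lf$. For the second term we use $L(s^2)=2c^4-6s^2c^2$. Furthermore
\[
|f_y|^2=p^2\omega+O(p^2/\varrho),\qquad|f_\sigma|+|D^2f|\leq C(p/\varrho+p^2c^2).
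\]
Thus \eqref{Eq_E} gives
\[
\E(f)\geq\frac{(\frac52|\sigma|-25)p}{\varrho^3}+\frac{\omega p}{\varrho^2}
+p^2\Big[(s^2-\gamma)\omega+\frac{c^4}{4}-\frac{3s^2c^2}{4}-\frac C\varrho-Cpc^2\Big].
\]

Take $\varrho_0$ large and $\ep$ small. Where $\omega\geq7/8$, the first two terms have non-negative sum. The bracket is then at least $1/16$, because $s^2/8+c^4/4\geq7/64$. So $\E(f)\geq p^2/16$ there.

Where $\omega\leq7/8$, we have $|\sigma|\geq c_1\varrho^2$ for an absolute constant $c_1>0$. In particular $s^2\geq\gamma$ and $c^2\leq1/\varrho$, so that
\[
\E(f)\geq\frac{2c_1p-Cp^2}{\varrho}\geq\frac{c_1p}{\varrho}.
\]
Since $\inf p>0$ and $\mathcal{N}$ is bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_A}]
We show that $v=z-\zeta$ attains its infimum on $\Sigma$. The strong maximum principle then implies that $\Sigma$ is a level set of $v$.

Fix $\ep$. For $k<1$ close to $1$, the hypersurface $k\Sigma$ translates with speed $1/k$. It lies in $\{|x|<k\pi/2\}$, where $|\sigma|\leq C|\log(1-k)|$. By Lemma \ref{Lem_Barrier}, if $k$ is close enough to $1$, then $\Q[\zeta+f_\ep]>1/k-1$ in this region. So $v-f_\ep$ has no local minimum on $k\Sigma\cap\{\varrho>\varrho_0\}$.

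On the other hand $\zeta$ is bounded on $k\Sigma$. By Lemma \ref{Lem_Sublinear}(c), $v-f_\ep\to+\infty$ at infinity on $k\Sigma$. Hence
\[
v-f_\ep\geq\inf_{k\Sigma\cap\{\varrho=\varrho_0\}}(v-f_\ep)\qquad\text{on }k\Sigma\cap\{\varrho\geq\varrho_0\}.
\]
Let $k\to1$ and then $\ep\to0$. Since $\Sigma$ is closed and has no lower wings, we obtain
\[
\inf_\Sigma v=\inf_{\Sigma\cap\{\varrho\leq\varrho_0\}}v .
\]
On $\Sigma\cap\{\varrho\leq\varrho_0\}$ the function $v$ is proper and bounded from below, so the infimum is attained.
\end{proof}

\section{Joining two grim reaper cylinders}\label{Sec_Neck}

In this section $n\geq4$. For $w=(w_1,w')\in\R\times\R^{n-1}$ and $t\in\R$, introduce coordinates on $\Sl$ by
\[
(\sigma,y)=\ep w,\qquad z=\zeta+\ep t .
\]
The hyperplanes $\{t=\mathrm{const}\}$ are the vertical translates of $\G$. Translators are the minimal hypersurfaces of the rescaled Ilmanen metric $g_\ep=\ep^{-2}e^{2z/n}\langle\,,\rangle$. In the coordinates $(w,t)$, this metric is invariant under $w\mapsto-w$. It extends smoothly to $\ep=0$, where it is Euclidean. For $\ep>0$, a graph $t=u(w)$ is $g_\ep$-minimal if and only if $f=\ep u(\cdot/\ep)$ solves $\E(f)=0$.

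\begin{lemma}\label{Lem_Ext}
There is $\delta_0>0$ with the following property. If $0\leq\ep\leq\delta_0$, $|h|\leq\delta_0$ and $\|\varphi\|_{C^2(\partial B_1)}\leq\delta_0$, then there is a unique $g_\ep$-minimal graph $t=u(w)$ over $\{|w|>1\}$ with boundary values $\varphi$ and with $u\to h$ at infinity. It satisfies uniform interior estimates of all orders, and it depends continuously on $(\ep,\varphi)$.
\end{lemma}

\begin{proof}
Let $q=|y|^2+\zeta$. Then $Lq=2(n-1)+c^2-s^2\geq5$, and this is where we use $n\geq4$. Also $|Dq|^2=4|y|^2+s^2\leq4q$. Hence
\[
Lq^{-1/8}\leq-\frac1{16}q^{-9/8}.
\]
For $f=\pm\lambda q^{-1/8}$, the nonlinear terms in \eqref{Eq_E} are bounded by $C\lambda^2(q^{-1/8}+q^{-5/8})q^{-9/8}$. On $\{|w|\geq1\}$ we have $q\geq\ep^2/3$, and we take $\lambda=\delta\ep^{5/4}$. It follows that, for all $\delta$ below a dimensional constant, the functions
\[
h\pm\delta b_\ep,\qquad b_\ep(w)=\big(|w'|^2+\ep^{-2}\log\cosh\ep w_1\big)^{-1/8},
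\]
are a supersolution and a subsolution, respectively. By continuity the same holds for $\ep=0$. Note that $b_\ep\leq2$, that $b_\ep\geq1$ on $\partial B_1$, and that $b_\ep\to0$ at infinity. We use $\delta=\sup|\varphi-h|$.

Extend $\varphi$ to be constant along rays. Fix $\delta_1$ small, and take $\delta_0\ll\delta_1$. Since $\Delta|w|^{-n}>0$, the functions $\varphi\pm\delta_1(1-|w|^{-n})$ are a supersolution and a subsolution on $\{1\leq|w|\leq2\}$. On $\partial B_2$ they enclose $h\pm\delta b_\ep$, so they are barriers at $\partial B_1$.

Perron's method now gives $u$, and the comparison principle gives uniqueness. The interior estimates follow from the gradient estimate for graphical mean curvature flow \cite{ES}, applied to translators of speed $\ep\leq1$. These estimates, the barriers and uniqueness give the continuous dependence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_B}]
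Fix a Euclidean catenoid $\mathcal{C}$ about the $t$-axis, centered at the origin, with very small waist. Over $\{|w|\geq1/2\}$ it consists of two $C^3$-small graphs $\pm u_0$, and $u_0\to h>0$ at infinity. Let $\mathcal{C}_2=\mathcal{C}\cap\{|w|\leq2\}$. We consider only functions which are even under $w\mapsto-w$.

There is no non-zero even Jacobi field on $\mathcal{C}$ which tends to zero at infinity, and none on $\mathcal{C}_2$ which vanishes on the boundary. This is well known (cf.\ \cite{FP}) and follows by separating variables. In degree one, the horizontal translations are odd and have nowhere vanishing profile, which also excludes all higher degrees. In degree zero, the Jacobi fields are spanned by the vertical translation and the dilation. Their pairs of limits at the two ends are linearly independent. Since the waist is small, so are their boundary values on $\mathcal{C}_2$.

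Let $\varphi=(\varphi^+,\varphi^-)$ be a pair of even functions on $\partial B_1$, close in $C^{2,\alpha}$ to $\varphi_0=(u_0,-u_0)$. Lemma \ref{Lem_Ext} gives even solutions $u^\pm$ with limits $\pm h$. Let $E_\ep(\varphi)$ be their restrictions to $\partial B_2$. The map $(\ep,\varphi)\mapsto E_\ep(\varphi)$ is continuous and compact. The map $E_0$ is smooth, with derivative given by decaying Jacobi fields. This follows from the implicit function theorem in the weighted H\"older space of functions decaying like $|w|^{-1/4}$, in which the exterior Dirichlet problem for $\Delta$ is uniquely solvable.

Next, write hypersurfaces near $\mathcal{C}_2$ as graphs along a rotationally invariant transversal field which equals $\pm e_t$ for $|w|\geq1/2$. By the implicit function theorem, boundary values $\psi$ near those of $\mathcal{C}_2$ are spanned by a $g_\ep$-minimal hypersurface near $\mathcal{C}_2$, depending smoothly on $(\ep,\psi)$. Let $I_\ep(\psi)$ be its two heights over $\partial B_1$.

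The compact maps $\mathcal{T}_\ep=I_\ep\circ E_\ep$ form a homotopy, and $\mathcal{T}_0(\varphi_0)=\varphi_0$. A fixed vector of $D\mathcal{T}_0(\varphi_0)$ gives an interior and an exterior Jacobi field which agree over $\partial B_1\cup\partial B_2$. By the maximum principle they agree over the annulus in between. They therefore form an even decaying Jacobi field on $\mathcal{C}$, which must vanish. So $\varphi_0$ is an isolated fixed point of Leray--Schauder index $\pm1$. Consequently, for small $\ep>0$, the map $\mathcal{T}_\ep$ has a fixed point as close to $\varphi_0$ as we wish.

At this fixed point the interior and exterior solutions agree over the annulus, again by the maximum principle. Together they form a translator $\Sigma\subseteq\Sl$ diffeomorphic to $\mathcal{C}$. It is embedded, because $u^+>u^-$ by comparison. The coordinate $t$ is bounded on $\Sigma$. So $\Sigma$ lies between two translates of $\G$, and it is closed in $\R^{n+1}$. Outside a compact set it consists of two graphs, so it has finite entropy.
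\end{proof}

\section{Rigidity of graphs}\label{Sec_Graphs}

In this section $n=6$, and $\Sigma\subseteq\Sl$ is the graph of $u:\Omega\to\R$ and has no lower wings. Thus $u\to+\infty$ at $\partial\Omega$.

By \cite{SS}, a complete embedded stable minimal hypersurface in $\R^7$ with Euclidean volume growth is flat. By \eqref{Eq_Stab}, the area bounds and the usual blow-up argument, $\Sigma$ therefore has bounded curvature. Given $p_j\in\Sigma$, translate $\Sigma$ in the variables $(y,z)$ so that $p_j$ lies on the $x$-axis. A subsequence converges smoothly, as pointed oriented immersions, to a translator in $\overline{\Sl}$. We call it a \emph{limit} of $\Sigma$. Limits satisfy \eqref{Eq_Stab} and the same area bounds, and limits of limits are limits. By the strong maximum principle, either $H>0$ on a limit, or $H\equiv0$ and the limit is a product $N\times\R e_z$ with $N$ minimal.

\begin{lemma}\label{Lem_Flat}
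If a limit is a hyperplane, then it is $\{x=\pi/2\}$ with $\nu=e_x$, or $\{x=-\pi/2\}$ with $\nu=-e_x$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to exclude a limit $\{x=x_0\}$ with $\nu=e_x$ and $x_0<\pi/2$. Fix $x_1\in(x_0,\pi/2)$. The slab $\{-\pi/2\leq x\leq x_1\}$ is narrower than $\pi$. After recentering, Lemma \ref{Lem_Ring} applies to it with some $k>1$. Choose $\rho$ with $k-(n-1)/\rho>1$, and let $R$ exceed the maximum of $\rho+h_k$ on this slab.

For large $j$, the translate $\Sigma_j$ contains a sheet $x=X(y,z)<x_1$ over $\{|y|\leq R,\ |z|\leq R\}$, on which $\nu_x>0$. Since $\nu_z<0$, we have $X_z>0$. Consider
\[
\Sigma'=\Sigma_j\cap\{|y|\leq R,\ z\leq R,\ x\leq X(y,R)\}.
\]
As $\Sigma_j$ is a graph, its only points with $x=X(y,R)$ are at height $R$. Hence $\partial\Sigma'\subseteq\{|y|=R\}\cup\{z=R\}$.

The set $K(\rho,z_0)$ misses $\Sigma'$ for $z_0$ very negative, and it misses $\partial\Sigma'$ for all $z_0\leq0$. Increasing $z_0$ slowly, we deduce from Lemma \ref{Lem_Ring} that $K(\rho,0)$ misses $\Sigma'$. But both sets contain $(X(0,0),0,0)$.
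\end{proof}

\begin{proposition}\label{Prop_Cyl}
Every limit of the form $N\times\R e_z$ is a hyperplane.
\end{proposition}

\begin{proof}
On the minimal hypersurface $N^5\subseteq\R^6$ write $\nu_x=\sin\vartheta$ with $|\vartheta|\leq\pi/2$, and put $g=\cos\vartheta=|\nabla x|$. Suppose that $g\not\equiv0$. The function $\vartheta$ is Lipschitz. Since $A$ is traceless,
\begin{equation}\label{Eq_Kato}
|A|^2\geq\tfrac54|\nabla\vartheta|^2 .
\end{equation}

\emph{Step 1: stability.} Testing \eqref{Eq_Stab} with $e^{-z/2}\phi$ times a long cutoff in $z$ gives
\[
\int_N|A|^2\phi^2\leq\int_N\big(|\nabla\phi|^2+\tfrac14\phi^2\big).
\]
Let $\eta=\xi^2$ have compact support. The Jacobi equation $\Delta\nu_x=-|A|^2\nu_x$ yields
\begin{equation}\label{Eq_Jac}
\int|A|^2\sin^2\vartheta\,\eta=\int g^2|\nabla\vartheta|^2\eta+\int g\sin\vartheta\,\nabla\vartheta\cdot\nabla\eta .
\end{equation}
Adding this to the stability inequality for $\phi=g\xi$, we get the following form of Schoen's inequality:
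\begin{equation}\label{Eq_Schoen}
\int\big(|A|^2-|\nabla\vartheta|^2\big)\eta\leq\frac14\int g^2\eta+\int g^2|\nabla\xi|^2 .
\end{equation}
Let $N_R=N\cap\{|y|\leq R\}$. Since $x$ is bounded and harmonic, $\int_{N_R}g^2\leq CR^3$ for $R\geq1$. By \eqref{Eq_Kato} and \eqref{Eq_Schoen}, also $\int_{N_R}|A|^2\leq CR^3$.

\emph{Step 2: position of the sheets.} Let $\Psi=\frac12(x-\frac\pi2\sin\vartheta)^2$. By Lemma \ref{Lem_Flat} and compactness, for each $\ep>0$ there is $\ell$ such that $\Psi(p)\geq\ep$ implies $\int g^2\geq1/\ell$ over the intrinsic ball $B_\ell(p)$. So $N_R\cap\{\Psi\geq\ep\}$ has volume at most $C_\ep R^3$. Therefore
\begin{equation}\label{Eq_Psi}
\int_{N_R}\Psi=o(R^5).
\end{equation}
Since $|\vartheta-\frac\pi2\sin\vartheta|\leq Cg$, we also have
\begin{equation}\label{Eq_DPsi}
|(x-\vartheta)\nabla x-\nabla\Psi|\leq C(g^2+|A|^2).
\end{equation}

\emph{Step 3: the weight.} Let $\xi=(1+\delta^2|y|^2)^{-3/4}\chi(y/R)$, where $\chi$ is a cutoff equal to $1$ on $B_1$ and supported in $B_2$. The function $(1+\delta^2|y|^2)^{-3/2}$ is superharmonic on $\R^5$, and $|\nu_y|=g$. Hence, on $N_{2R}$,
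\[
|D\eta|+|D^2\eta|+|D\xi|^2\leq C\delta\eta+C_\delta R^{-4},\qquad\Delta_N\eta\leq C_\delta R^{-5}+g^2|D^2\eta| .
\]
Write $\langle F\rangle=\int F\eta\big/\int g^2\eta$. Let $\delta\to0$, with $R=R(\delta)\to\infty$ sufficiently fast. The denominator stays away from zero, and $\langle|A|^2\rangle$ is bounded by \eqref{Eq_Kato} and \eqref{Eq_Schoen}. By Step 1 and \eqref{Eq_Psi},
\[
\int(g^2+|A|^2)\big(|D\eta|+|D^2\eta|+|D\xi|^2\big)+\int\Psi\,(\Delta_N\eta)_+=o(1)\int g^2\eta .
\]

\emph{Step 4: the contradiction.} By \eqref{Eq_Kato} and \eqref{Eq_Schoen}, $\langle|\nabla\vartheta|^2\rangle\leq1+o(1)$. Since $x$ is harmonic, \eqref{Eq_DPsi} gives
\[
\int\eta\,\nabla(\vartheta-x)\cdot\nabla x=\int(x-\vartheta)\nabla x\cdot\nabla\eta=-\int\Psi\,\Delta_N\eta+o(1)\int g^2\eta .
\]
Thus $\langle\nabla\vartheta\cdot\nabla x\rangle\geq1-o(1)$. As $\langle|\nabla x|^2\rangle=1$, we conclude that
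\begin{equation}\label{Eq_Close}
\langle|\nabla\vartheta-\nabla x|^2\rangle=o(1).
\end{equation}
Now integrate $\dv(\eta\,g\sin\vartheta\,\nabla x)$ over $N$. By \eqref{Eq_Close}, this gives $\langle g^4\rangle-\langle g^2\sin^2\vartheta\rangle=o(1)$. These two quantities have sum $1$, so both tend to $1/2$. On the other hand, \eqref{Eq_Kato}, \eqref{Eq_Jac} and \eqref{Eq_Close} give
\[
\tfrac54\langle g^2\sin^2\vartheta\rangle\leq\langle g^4\rangle+o(1).
\]
In the limit this reads $5/8\leq1/2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_C}(a)]
By Lemma \ref{Lem_Flat} and Proposition \ref{Prop_Cyl}, the only limits with $H\equiv0$ are the two walls of $\Sl$. So $|Du|$ is bounded on $\Omega\cap\{|x|\leq b\}$ for every $b<\pi/2$. Since $u\to+\infty$ at $\partial\Omega$, it follows that $\Omega=\{|x|<\pi/2\}$.

For any sequence $y_j$, the functions $u(x,y+y_j)-u(0,y_j)$ now subconverge smoothly on $\Omega$ to a solution $\tilde u$. A limit of $\Sigma$ which touches a wall coincides with it. Hence the graph of $\tilde u$ is closed. For the same reason, and by Lemma \ref{Lem_Flat},
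\begin{equation}\label{Eq_Wall}
\nu\to\pm e_x\quad\text{as }x\to\pm\pi/2,\text{ uniformly in }y .
\end{equation}
In particular $\tilde u$ increases towards the walls, so its graph has no lower wings.

Let $e$ be a unit vector in the $y$-space, and suppose that $u_e>0$ somewhere. Choose $b<\pi/2$ such that $u_x\neq0$ for $|x|\geq b$ and
\[
\Lambda:=\sup_{|x|\leq b}u_e\in(0,\infty).
\]
We claim that $u_e\leq\Lambda$ everywhere. The quotient $(u_e-\Lambda)/|u_x|$ is non-positive on $\{|x|=b\}$. By \eqref{Eq_Wall}, it tends uniformly to zero at the walls, and we may take $b$ so that $|u_x|\geq1$ for $|x|\geq b$. Suppose that its supremum $m$ over $\{|x|\geq b\}$ is positive. Then, for some $\tilde u$, the function $\tilde u_e-\Lambda-m|\tilde u_x|$ has an interior zero maximum in a component of $\{|x|>b\}$. It solves the linearized equation, so it vanishes on that component. This is impossible at $|x|=b$, and the claim follows.

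For another choice of $\tilde u$, the derivative $\tilde u_e\leq\Lambda$ takes the value $\Lambda$ at some point. So $\tilde u_e\equiv\Lambda>0$, which contradicts Lemma \ref{Lem_Sublinear}(c). As $e$ was arbitrary, $u$ depends only on $x$. Hence $u=\zeta+\mathrm{const}$.
\end{proof}

\section{A graph over the exterior of a catenoid}\label{Sec_Cat}

In this section $n=7$, so $y\in\R^6$. Let $\{|y|=\rho(x)\}$ be the catenoid in $\R^7$ asymptotic to $\{x=\pm\pi/2\}$, and let
\[
\Omega=\{|x|<\pi/2,\ |y|>\rho(x)\}.
\]
The following proposition is proved in Appendix \ref{App}.

\begin{proposition}\label{Prop_Field}
There is a smooth vector field $T$ on $\overline\Omega$, equal to the outer unit normal on $\partial\Omega$, such that $|T|\leq1$ and
\[
\dv T<\sqrt{1-|T|^2}\qquad\text{in }\Omega .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm_C}(b)]
For large $j$, let $\Omega_j\subseteq\Omega$ be a smooth, bounded, mean convex, $O(6)$-invariant domain which agrees with $\Omega$ in $\{|y|\leq j+1\}$. It is obtained by closing up the profile curve with extra curvature. Let $\theta(|y|)$ be a cutoff equal to $1$ for $|y|\leq j$ and to $0$ for $|y|\geq j+1$.

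For $M>0$, solve $\Q[u]=0$ in $\Omega_j$ with boundary values $M\theta$. A smooth solution exists by the standard theory \cite{GT}. Indeed, constants and translates of $\zeta$ bound the height, mean convexity gives the boundary gradient estimate, and $|Du|$ is largest on the boundary. By uniqueness, $u$ is $O(6)$-invariant.

Put $\Phi=(e^u-1)_+$ and $S=\sqrt{1-|T|^2}$. The function $\Phi$ vanishes on $\partial\Omega_j\setminus\partial\Omega$, so
\[
\int_{\Omega_j}\dv\Big(\Phi\frac{Du}{W}\Big)\leq\int_{\partial\Omega_j}\Phi=\int_{\Omega_j}\dv(\Phi T).
\]
On $\{u>0\}$ the first integrand equals $e^uW-1/W$. Since $Du\cdot T+S\leq W$, the last one is at most $e^uW-\Phi(S-\dv T)$. Hence
\[
\int_{\Omega_j}(e^u-1)_+\,(S-\dv T)\leq|\Omega_j| .
\]
Fix a ball $B\Subset\Omega$. By Proposition \ref{Prop_Field}, there is $p_j\in B$ with $u(p_j)\leq C_j$, where $C_j$ is independent of $M$. Choose $M=C_j+j$ and set $u_j=u-u(p_j)$. The graph of $u_j$ passes through $(p_j,0)$, and it has no boundary in $\{|y|<j,\ z<j\}$.

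Away from their boundaries, these graphs have uniformly bounded curvature. Indeed, they are $O(6)$-invariant and stay away from the axis $\{y=0\}$. A blow-up limit would be the product of $\R^5$ with a complete two-sided stable minimal surface in $\R^3$, and hence flat.

We claim that $|Du_j|$ is locally bounded in $\Omega$ on the set $\{u_j\leq j/2\}$, uniformly in $j$. Otherwise, vertical translates of the graphs subconverge to a product $N\times\R e_z$. Here $N\subseteq\overline\Omega$ is a complete $O(6)$-invariant minimal hypersurface which meets $\Omega$. Since $N$ misses the axis, it is a catenoid. It lies in the slab, so its waist radius is at most $\rho(0)$. The waist lies in $\overline\Omega$, and this forces $N=\partial\Omega$, a contradiction.

Thus a subsequence of $u_j$ converges smoothly to a solution $u$ on $\Omega$. The complete limit hypersurface misses $\partial\Omega\times\R$, by the strong maximum principle. So the graph of $u$ is closed, and either $u\to+\infty$ or $u\to-\infty$ along the connected boundary $\partial\Omega$. In the second case $Du/W$ tends to the inner unit normal, and
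\[
0<\int_{\Omega\cap\{|y|<R\}}\frac1W\leq-\big|\partial\Omega\cap\{|y|<R\}\big|+CR^5 .
\]
This fails for large $R$, since the area on the right grows like $R^6$. Hence $u\to+\infty$, and the graph has no lower wings. It is not convex, because $\Omega$ is not.
\end{proof}

\appendix

\section{Construction of the vector field}\label{App}

\subsection{The catenoid}
The profile solves $\rho''=5(1+\rho'^2)/\rho$. Put $a=\rho(0)$ and $\vartheta=\arctan\rho'$. Then
\[
\kappa:=\vartheta'=\frac5\rho,\qquad\cos\vartheta=\Big(\frac a\rho\Big)^5 .
\]
The distance between the two ends is $\pi$ exactly when
\[
\frac5a=\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^{-1/5}\vartheta\,d\vartheta=\frac{\Gamma(2/5)}{\sqrt\pi\,\Gamma(9/10)}=1.171\ldots
\]
We only use that $25/6<a<5$, and so $0<\kappa<6/5$.

\begin{lemma}\label{Lem_Cat}
For $0<x<\pi/2$,
\[
0\leq(\vartheta-x)\tan\vartheta\leq\frac\rho4-1,\qquad\cot x\leq\Big(\frac\rho4+\frac13\Big)\cot\vartheta .
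\]
\end{lemma}

\begin{proof}
The function $\vartheta-x$ is concave and vanishes at both endpoints, so it is non-negative. The function $(\rho/4-1)\cot\vartheta-(\vartheta-x)$ tends to $0$ at $\pi/2$, and its derivative is $-(5/4-\kappa)\cot^2\vartheta<0$. This proves the first assertion.

Let $B=\rho/4+1/3$ and $\psi=\operatorname{arccot}(B\cot\vartheta)$. Then $\psi-x$ vanishes at both endpoints, and
\[
\psi'=\frac{1+\kappa/3+B\kappa\cot^2\vartheta}{1+B^2\cot^2\vartheta}.
\]
So $\psi'-1$ has the sign of $\frac53\big((\rho/a)^{10}-1\big)-B(\rho B-5)$. This polynomial in $\rho$ is negative at $\rho=a$. It is convex for $\rho\geq a$, because $150\rho^8/a^{10}\geq6\rho/5>3\rho/8+1/3$. Thus $\psi-x$ first decreases and then increases. Hence $\psi\leq x$, which is the second assertion.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_Field}}
With $r=|y|$, set
\[
t=\frac r\rho-1,\qquad\tau=\frac35(r-\rho)=\frac{3t}{\kappa},\qquad\chi(t)=\Big(1+\frac{3t}4\Big)^{-2},\qquad Z=1+\tau+\frac{\tau^2}2 .
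\]
Define angles $\xi$ and $\beta$ by
\[
\xi=\chi\vartheta+(1-\chi)x,\qquad\cos\beta=\frac{1+\tau}{Z},\qquad\sin\beta=1-\frac1Z ,
\]
and let
\[
T=\sin\xi\;e_x-\cos\xi\cos\beta\;\frac yr .
\]
On $\partial\Omega$ we have $\xi=\vartheta$ and $\beta=0$, so $T$ is the outer unit normal. By symmetry and continuity it is enough to carry out the estimates for $x>0$.

We have $\sqrt{1-|T|^2}=\cos\xi\sin\beta$ and $\beta_r=3/(5Z)$. Moreover
\[
\frac{\dv T}{\cos\xi}=E-G\cos\beta+\beta_r\sin\beta,\qquad E:=\xi_x,\qquad G:=\frac5r-\xi_r\tan\xi .
\]
After multiplication by $Z$, the desired inequality becomes
\begin{equation}\label{Eq_Goal}
\frac{\tau^2}{2}(E-1)+1+\frac35\sin\beta<(1+\tau)(1-E+G)\qquad\text{for }\tau>0 .
\end{equation}

Put $d=(\vartheta-x)\tan\vartheta/\rho$. Lemma \ref{Lem_Cat} says that $0\leq d\leq\frac14-\frac\kappa5$. We compute
\[
E=1+(\kappa-1)\chi+d(1+t)|\chi'|,\qquad G=\frac{\kappa}{1+t}+d|\chi'|\frac{\tan\xi}{\tan\vartheta}.
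\]
Since $(1+t)|\chi'|\leq2\chi$,
\begin{equation}\label{Eq_Eup}
E-1\leq\Big(\frac{3\kappa}5-\frac12\Big)\chi .
\end{equation}

Next, $|\chi'|\leq\frac32(1+t)^{-2}$, so $1-\chi\leq\frac{3t}{2(1+t)}$. By Lemma \ref{Lem_Cat} and the convexity of the cotangent,
\[
\frac{\cot\xi}{\cot\vartheta}\leq1+(1-\chi)\Big(\frac5{4\kappa}-\frac23\Big)\leq\frac{\kappa+15t/8}{\kappa(1+t)} .
\]
Comparing coefficients shows that $(1+t)(\kappa+8t/7)\leq(1+3t/4)(\kappa+15t/8)$. Therefore
\[
1-E+G\geq Y:=(1-\kappa)\chi+\frac\kappa{1+t}-\frac{45}{16}\Big(\frac14-\frac\kappa5\Big)\frac{t\chi}{\kappa+8t/7}.
\]
Expanding, we find
\[
\frac{1+t}{\chi}\Big[\Big(\kappa+\frac{8t}7\Big)Y-\kappa\Big]
=\Big(\frac{\kappa^2}2-\frac{15\kappa}{16}+\frac{197}{448}\Big)t
+\Big(\frac{9\kappa^2}{16}-\frac{13\kappa}{14}+\frac{197}{448}\Big)t^2+\frac{9\kappa}{112}t^3 .
\]
The first coefficient is positive, because $(15/16)^2<197/224$. The second exceeds $\kappa/16$, because $(111/112)^2<1773/1792$. The third also exceeds $\kappa/16$. Hence
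\begin{equation}\label{Eq_Glow}
(1+\tau)(1-E+G)\geq(1+J)\Big(1+\frac{\kappa^2\tau^2\chi}{144}\Big),\qquad J:=\frac{13\tau}{21+8\tau}.
\end{equation}

By \eqref{Eq_Eup} and \eqref{Eq_Glow}, inequality \eqref{Eq_Goal} follows from
\begin{equation}\label{Eq_Last}
\frac{\tau^2}{(1+\kappa\tau/4)^2}\Big(\frac{3\kappa}{10}-\frac14-\frac{(1+J)\kappa^2}{144}\Big)<J-\frac35\sin\beta .
\end{equation}
For fixed $\tau$, the $\kappa$-derivative of the left side has the sign of
\[
\frac3{10}-\frac{(1+J)\kappa}{72}+\tau\Big(\frac18-\frac{3\kappa}{40}\Big),
\]
which is positive for $\kappa\leq6/5$. So we may take $\kappa=6/5$. After clearing denominators, \eqref{Eq_Last} then reads
\[
5\tau(210+67\tau)(2+2\tau+\tau^2)<(10+3\tau)^2(4+19\tau+41\tau^2).
\]
The right side minus the left side equals $400+40\tau+2506\tau^2+911\tau^3+34\tau^4$, which is positive. \qed

\end{document}
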